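\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\hp}{\widehat\pi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf An exact Kesten--Stigum criterion for branching Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the additive martingale of a branching Hunt process to have a non-degenerate limit. Branching may be non-local, and no moment, recurrence or irreducibility hypothesis is made beyond the existence of the martingale. For a supercritical process with a Harris recurrent spine, positive or null, the condition becomes an integral test. For an ergodic spine, the classical $L\log L$ condition is necessary for all offspring laws with a given mean exactly when a Poincar\'e inequality holds.
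\end{abstract}

\section{Introduction}

Let $Z_n$ be the size of the $n$-th generation of a Galton--Watson process whose offspring variable $L$ satisfies $1<EL<\infty$. By the theorem of Kesten and Stigum \cite{KS}, the martingale $Z_n/(EL)^n$ converges in mean when $E[L\log^+L]<\infty$, and tends to zero otherwise. Lyons, Pemantle and Peres \cite{LPP} proved this by a change of measure that singles out one line of descent, the spine. With that method, Liu, Ren and Song \cite{LRS} extended the theorem to branching Hunt processes whose mean semigroup is intrinsically ultracontractive. We determine what happens when this hypothesis, and every other ergodicity hypothesis, is dropped. We first describe the model.

Let $E$ be a locally compact separable metric space. The branching system has three parameters:
\begin{description}
\item{(a)} a Hunt process $Y$ on $E$, possibly with finite lifetime;
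\item{(b)} a locally bounded Borel function $\beta\ge0$ on $E$;
\item{(c)} a probability kernel $F(y,d\nu)$, where $\nu=\sum_j\delta_{z_j}$ stands for an empty, finite or countable list of points of $E$.
\end{description}
Particles move independently as $Y$, and a particle whose motion is killed leaves no offspring. A particle at $y$ undergoes fission at rate $\beta(y)$, and is then replaced by children at the points of a sample $\nu$ from $F(y,\cdot)$. Branching is \emph{local} if $\nu=k\delta_y$ with probability $p_k(y)$, where $\sum_kp_k(y)=1$. In that case we put $A(y)=\sum_kkp_k(y)$.

Let $X_t$ be the sum of the unit masses at the positions of the particles alive at time $t$, and let $P^x$ be the law of the system started from one particle at $x$. We use the same symbol for a probability measure and its expectation, and write $\la f,\nu\ra$ or $\nu(f)$ for $\int f\,d\nu$. The mean semigroup is $T_tf(x)=P^x\la f,X_t\ra$. Our only standing hypothesis is the following.

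\begin{assumption}\label{a1}
There are $\lambda\in\mathbb R$ and a continuous function $\phi:E\to(0,\infty)$ such that $T_t\phi=e^{\lambda t}\phi$ for all $t\ge0$.
\end{assumption}

Then $M_t:=e^{-\lambda t}\la\phi,X_t\ra$ is a nonnegative martingale. Its limit $M_\infty$ is called non-degenerate if $P^x(M_\infty>0)>0$, and $M$ is uniformly integrable if and only if $P^x[M_\infty]=\phi(x)$.

The spine is constructed in Section 2 under a measure $Q^x$. Its position $\tY$ is a conservative Markov process, with semigroup and fission rate
\[
P^\phi_tf=e^{-\lambda t}\phi^{-1}T_t(\phi f),\qquad
q(y)=\frac{\beta(y)}{\phi(y)}\int\la\phi,\nu\ra F(y,d\nu).
\]
Its $i$-th fission occurs at time $\zeta_i$ and place $\eta_i$. That fission produces a family $\nu_i$, of which a member located at $z_i$ continues the spine. We put
\[
D_i=\la\phi,\nu_i\ra,\qquad \Delta_i=D_i-\phi(z_i).
\]
If $P^\phi_t$ has an invariant probability $\pi$, the $L\log L$ condition is
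\begin{equation}\label{llogl}
\cL:=\int\pi(dy)\frac{\beta(y)}{\phi(y)}\int\la\phi,\nu\ra\log^+\la\phi,\nu\ra\,F(y,d\nu)<\infty .
\end{equation}

The hypotheses of \cite{LRS} are as follows.
\begin{description}
\item{(H1)} Branching is local, $p_0=p_1=0$, and $\beta$ and $A$ are bounded. For a Radon measure $m$ of full support, the semigroup of $Y$ is strongly continuous on $L^2(m)$ and has densities $p(t,\cdot,\cdot)$ that are continuous, strictly positive and bounded for each $t>0$. The number $\lambda$ is positive and is the principal eigenvalue, with eigenfunction $\phi$ and dual eigenfunction $\widetilde\phi$, normalized so that $m(\phi\widetilde\phi)=1$.
\item{(H2)} (Intrinsic ultracontractivity.) For each $t>0$, the density of $T_t$ is at most $c_t\phi(x)\widetilde\phi(y)$.
\end{description}
Here $\pi=\phi\widetilde\phi\,m$ and $q=A\beta$. The main theorem of \cite{LRS} says that, under (H1) and (H2), $M_\infty$ is non-degenerate if and only if \eqref{llogl} holds. It generalizes a result of Asmussen and Hering \cite{AH} for branching diffusions. Ren and Song \cite{RS} later allowed $p_0>0$.

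Outside such uniformly ergodic settings, most known results give sufficient conditions. See Chen, Ren and Yang \cite{CRY} for symmetric motions with a spectral gap, and Bansaye, Berah and Cloez \cite{BBC} for semigroups that converge in a weighted norm. For general multitype populations, Olofsson \cite{O} proved sufficiency by the spine method and discussed the problem of necessity. For general type spaces, Biggins and Kyprianou \cite{BK} gave one condition along the spine for mean convergence and another for degeneracy, but the two are not complementary.

The closest exact criteria are two recent results in discrete time. Iyer \cite{I} settled the case of a single type in a varying environment. Andr\'e and Duchamps \cite{AD} settled the case of countably many types with a positive recurrent mean matrix, in terms of an excursion of the spine. They also showed by an example that the $L\log L$ condition need not be necessary, and left open whether their own condition is necessary in the null recurrent case.

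Our first theorem has no restriction on the state space, the spine or the sign of $\lambda$. Define
\[
c(t,y)=\frac{\beta(y)}{\phi(y)}\int F(y,d\nu)\int\nu(dz)\,\phi(z)\Big[1\wedge e^{-\lambda t}\big(\la\phi,\nu\ra-\phi(z)\big)\Big].
\]
For local branching, $c(t,y)=\beta(y)\sum_{k\ge2}kp_k(y)\big[1\wedge(k-1)e^{-\lambda t}\phi(y)\big]$.

\begin{thm}\label{main}
Under Assumption \ref{a1}, for every $x\in E$,
\begin{equation}\label{formula}
P^x[M_\infty]=\phi(x)\,Q^x\Big(\liminf_{t\to\infty}e^{-\lambda t}\phi(\tY_t)<\infty,\ \int_0^\infty c(t,\tY_t)\,dt<\infty\Big).
\end{equation}
Thus $M_\infty$ is non-degenerate if and only if this event has positive probability, and $M$ is uniformly integrable if and only if it has probability one.
\end{thm}

The event in \eqref{formula} involves only the path of the Markov process $\tY$. When this process is recurrent, its probability can be found by an integral test.

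We call $\tY$ Harris recurrent if the chain with kernel $R=\int_0^\infty e^{-t}P^\phi_t\,dt$ is. We use the following standard facts about such a chain \cite{MT}. It has an invariant measure $\pi$, unique up to a factor. From every starting point, it visits each set of positive $\pi$-measure infinitely often. Its bounded harmonic functions are constant. Finally, it has a \emph{small set}: a set $C$ with $\pi(C)>0$ such that
\begin{equation}\label{small}
R^k(y,\cdot)\ge\varrho\qquad\text{for all }y\in C,
\end{equation}
for some $k\ge1$ and some nonzero measure $\varrho$.

Fix a small set $C$. Let $\tau$ be the first point of an independent unit rate Poisson process at which $\tY\in C$, and put
\[
B=\sum_{\zeta_i\le\tau}e^{-\lambda\zeta_i}\Delta_i,\qquad
I(x)=\int_0^\infty dt\int_CP^\phi_t(x,dy)\,Q^y\big[1\wedge e^{-\lambda t}B\big].
\]

\begin{thm}\label{harris}
Suppose that $\lambda>0$ and that $\tY$ is Harris recurrent. Then either $I$ is bounded and $M$ is uniformly integrable under every $P^x$, or $I\equiv\infty$ and $M_\infty=0$ almost surely under every $P^x$. Moreover:
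\begin{description}
\item{(1)} if $\pi$ is finite, the first case occurs if and only if $\int_CQ^y[\log^+B]\,\pi(dy)<\infty$;
\item{(2)} if $C=\{o\}$, the first case occurs if and only if $Q^o[U(\lambda^{-1}\log^+B)]<\infty$, where $U(t)=\int_0^tP^\phi_s(o,\{o\})\,ds$.
\end{description}
\end{thm}

Part (1) is the counterpart, on a general state space, of the criterion in \cite{AD}. Example \ref{walk} shows that a logarithmic moment of $B$ is not necessary in the null recurrent case.

Next we determine when \eqref{llogl} is itself the criterion. Suppose that $\pi$ is an ergodic invariant probability for $\tY$, with $0<\pi(q)<\infty$. The fission places $(\eta_i)$ form a Markov chain. Its kernel $K$ has the invariant probability $\hp=q\pi/\pi(q)$ (Lemma \ref{chain}), and depends on $F$ only through the mean measures $\int\nu\,F(y,d\nu)$. The relevant property is the Poincar\'e inequality: for some $\gamma>0$,
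\begin{equation}\label{gap}
\hp\big(f(f-Kf)\big)\ge\gamma\operatorname{Var}_{\hp}(f)\qquad\text{for all }f\in L^2(\hp).
\end{equation}
No reversibility is assumed. We write $L^2_0$ for the functions of mean zero in $L^2$.

\begin{thm}\label{classical}
Suppose that $\lambda>0$ and that $\tY$ has an ergodic invariant probability $\pi$ with $0<\pi(q)<\infty$.
\begin{description}
\item{(1)} If $\cL<\infty$, then $M$ is uniformly integrable under $P^x$ for $\pi$-a.e.\ $x$.
\item{(2)} If \eqref{gap} holds and $\cL=\infty$, then $M_\infty=0$, $P^x$-a.s., for $\pi$-a.e.\ $x$. Here \eqref{gap} may be replaced by the hypothesis that $q$ is bounded and some $P^\phi_t$ has norm less than one on $L^2_0(\pi)$.
\item{(3)} If \eqref{gap} fails and $\cL<\infty$, there is a kernel $F'$ with the same mean measures as $F$, local if $F$ is local, for which $\cL=\infty$ and yet $M$ is uniformly integrable under $P^x$ for $\pi$-a.e.\ $x$.
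\end{description}
These conclusions hold for every $x$ if $\tY$ is Harris recurrent, or if for some $t$ all the measures $P^\phi_t(x,\cdot)$ are absolutely continuous with respect to $\pi$.
\end{thm}

Part (1) is essentially known and is included for completeness. Parts (2) and (3) identify \eqref{gap} as the exact replacement for intrinsic ultracontractivity. Under (H1) and (H2), $P^\phi_t(x,\cdot)\to\pi$ in total variation, uniformly in $x$ \cite{LRS}. By interpolation between $L^1$ and $L^\infty$, the norm of $P^\phi_t$ on $L^2_0(\pi)$ then tends to zero. So (1) and (2) contain the theorem of \cite{LRS}. Part (2) also gives necessity in the setting of \cite{CRY} when the branching rate is a bounded function.

\begin{corollary}\label{cor}
Consider processes that satisfy (H1) with $m(E)<\infty$, but not necessarily (H2).
\begin{description}
\item{(1)} If $p(t,x,y)$ is symmetric, then for every $x$ the limit $M_\infty$ is non-degenerate under $P^x$ if and only if \eqref{llogl} holds.
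\item{(2)} There is such a process, with a non-symmetric motion, for which \eqref{llogl} fails and $M$ is uniformly integrable under every $P^x$.
\end{description}
\end{corollary}

Finitely many initial particles are handled by adding independent copies, so we keep to one ancestor. Section 2 constructs the spine and proves that the spine decomposition is always sharp. Section 3 proves the three theorems. Section 4 contains examples and the proof of the corollary.

\section{Spine decomposition}

The construction below is the usual one \cite{LPP,BK,HH}. We give it because our hypotheses are weaker than the usual ones. The new result of this section is Theorem \ref{sharp}.

Label the particles by finite sequences of positive integers. Let $L_t$ be the set of particles alive at time $t$, let $Y_u(t)$ be the position of $u\in L_t$, and let $\cF_t$ be generated by the labelled tree up to time $t$.

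The martingale $M$ is right continuous. Indeed, the part of $M$ carried by a finite set of labels that is closed under taking ancestors is a right continuous supermartingale. An increasing limit of a sequence of nonnegative right continuous supermartingales is a.s.\ right continuous \cite[Theorem VI.18]{DM}.

The \emph{life} of a particle consists of its path, its lifespan $\sigma\le\infty$ and its family $\nu$, with $\nu=0$ if it is killed. For the life of the initial particle, put
\[
N_t=e^{-\lambda t}\phi(Y_t)1_{\{t<\sigma\}}+e^{-\lambda\sigma}\la\phi,\nu\ra1_{\{\sigma\le t\}}.
\]
By Assumption \ref{a1}, $N_t$ is the conditional expectation of $M_t$ given this life. Hence $P^x[N_t]=\phi(x)$ for all $x$ and $t$, and $N$ is a martingale by the Markov property. A \emph{biased life} started at $x$ is one whose law, on the canonical space, has density $N_t/\phi(x)$ up to each time $t$. It either lasts forever or ends with $0<\la\phi,\nu\ra<\infty$.

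The measure $Q^x$ is defined recursively:
\begin{itemize}
\item[(i)] the initial particle belongs to the spine, and each spine particle has a biased life;
\item[(ii)] when a spine particle leaves the family $\nu$, a given child located at $z$ is chosen to continue the spine with probability $\phi(z)/\la\phi,\nu\ra$;
\item[(iii)] every other child starts an independent tree, with law $P^z$ if it is located at $z$.
\end{itemize}
Let $\xi_t$ be the spine particle alive at time $t$, and $\tY_t$ its position. The place of the $i$-th fission is $\eta_i=\tY_{\zeta_i-}$. Sums over $i$ run over the fissions that occur, which may be finitely many. The \emph{marked spine} is $\tY$ together with the points $(\zeta_i,\eta_i,\nu_i,z_i)$, and $\theta_t$ denotes its time shift. For $0<q(y)<\infty$, define the probability measure
\[
\widehat F(y;d\nu,dz)=\frac{\beta(y)}{q(y)\phi(y)}\,F(y,d\nu)\,\phi(z)\,\nu(dz).
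\]

\begin{lemma}\label{spine}
(1) The spine has finitely many fissions in bounded time, and $dQ^x/dP^x=M_t/\phi(x)$ on $\cF_t$. The marked spine has the Markov property, and $\tY$ has semigroup $P^\phi_t$.

(2) Given the past of the spine and $\eta_i$, the pair $(\nu_i,z_i)$ has law $\widehat F(\eta_i;\cdot)$. For Borel $0\le g\le1$, the process $H_t=\sum_{\zeta_i\le t}g(\zeta_i,\eta_i,\nu_i,z_i)$ has compensator
\[
\overline H_t=\int_0^tq(\tY_s)\int g(s,\tY_s,\nu,z)\,\widehat F(\tY_s;d\nu,dz)\,ds .
\]
Almost surely, $H_\infty<\infty$ if and only if $\overline H_\infty<\infty$, and $H_t/\overline H_t\to1$ on $\{\overline H_\infty=\infty\}$.
\end{lemma}

\begin{proof}
(1) For a label $u$ and $G\in\cF_t$, we have
\begin{equation}\label{manytoone}
Q^x(G,\ \xi_t=u)=\phi(x)^{-1}P^x\big[e^{-\lambda t}\phi(Y_u(t));\ G,\ u\in L_t\big].
\end{equation}
To see this, let $x_v$ and $\sigma_v$ be the birthplace and lifespan of a particle $v$. Consider a strict ancestor $v$ of $u$ whose child on the line to $u$ is $v'$. Rules (i) and (ii) together give the factor $e^{-\lambda\sigma_v}\phi(x_{v'})/\phi(x_v)$. The particle $u$ itself, born at time $b$, gives $e^{-\lambda(t-b)}\phi(Y_u(t))/\phi(x_u)$. The product telescopes to \eqref{manytoone}.

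Summing over $u$ with $G$ the whole space shows that some spine particle is alive at time $t$, $Q^x$-a.s. Summing with a general $G$ gives the density. The Markov property and the semigroup follow from \eqref{manytoone} at time $t+s$ and the branching property at time $t$.

(2) Let $V\ge0$ be predictable for the filtration of one life, and let $f\ge0$ be Borel. Under the biased law, the expectation of $V_\sigma f(\nu)1_{\{\sigma\le t\}}$ is
\[
\phi(x)^{-1}P^x\int_0^{t\wedge\sigma}V_s\,e^{-\lambda s}\beta(Y_s)\int\la\phi,\nu\ra f(\nu)F(Y_s,d\nu)\,ds .
\]
For $s<\sigma$ we have $e^{-\lambda s}=N_s/\phi(Y_s)$. So a biased life ends with intensity $\beta(Y_s)\phi(Y_s)^{-1}\la\phi,\nu\ra F(Y_s,d\nu)\,ds$. Together with (ii), this gives the conditional law and the compensator. The last assertion is L\'evy's form of the Borel--Cantelli lemma, which holds for every increasing process with bounded jumps \cite[Chapter 2, \S6]{LS}.
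\end{proof}

Under $Q^x$, the process $1/M_t$ is a right continuous nonnegative supermartingale. So $M_t$ converges to a limit $M_\infty\in(0,\infty]$. The Lebesgue decomposition of $Q^x$ with respect to $P^x$ \cite[Section 4.3]{D} gives
\begin{equation}\label{leb}
P^x[M_\infty;G]=\phi(x)\,Q^x(G,\ M_\infty<\infty),\qquad G\in\cF_\infty .
\end{equation}

\begin{thm}[Sharp spine decomposition]\label{sharp}
Put $S=\sum_ie^{-\lambda\zeta_i}\Delta_i$. Then, $Q^x$-a.s.,
\begin{equation}\label{events}
\{M_\infty<\infty\}=\Big\{S<\infty,\ \liminf_{t\to\infty}e^{-\lambda t}\phi(\tY_t)<\infty\Big\}.
\end{equation}
\end{thm}

The inclusion $\supset$ is the classical one. The difficulty in the converse is that the subtrees leaving the spine could have large means but degenerate limits. We show that the spine eventually stops choosing children of that kind. Since it chooses children in proportion to their weights, such children must then have finite total weight.

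\begin{proof}
Let $z_{ij}$, $j\ge1$, be the positions of the children at the $i$-th fission, and let $J_i$ be the index of the chosen child. Put $w_{ij}=e^{-\lambda\zeta_i}\phi(z_{ij})$, so that $S=\sum_i\sum_{j\ne J_i}w_{ij}$. Let $\cG_i^-$ be generated by the first $i$ lives on the spine and by $J_1,\dots,J_{i-1}$. Put $\cG_i=\cG_i^-\vee\sigma(J_i)$ and $\cG=\bigvee_i\cG_i$.

By (iii),
\[
Q^x\big[M_t-e^{-\lambda t}\phi(\tY_t)\,\big|\,\cG\big]=\sum_{\zeta_i\le t}\sum_{j\ne J_i}w_{ij}\le S .
\]
On the right-hand event of \eqref{events}, choose $\cG$-measurable rational times $t_n\to\infty$ along which $e^{-\lambda t}\phi(\tY_t)$ is bounded. Fatou's lemma gives $\liminf_nM_{t_n}<\infty$, and hence $M_\infty<\infty$.

We turn to the converse. Since $e^{-\lambda t}\phi(\tY_t)\le M_t$, it suffices to prove that $S<\infty$ a.s.\ on $\{M_\infty<\infty\}$. This is clear when the spine has finitely many fissions, so we work on the event that it has infinitely many.

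Let $W_{ij}$ be the limit of the part of $M_t$ carried by child $(i,j)$ and its descendants. Fatou's lemma gives
\begin{equation}\label{parts}
\sum_i\sum_{j\ne J_i}W_{ij}\le M_\infty,\qquad W_{iJ_i}\le M_\infty .
\end{equation}
Write $(s,z)=(\zeta_i,z_{ij})$. Given $\cG$, the variables $W_{ij}$ with $j\ne J_i$ are independent, and each has the law of $e^{-\lambda s}M_\infty$ under $P^z$. Given $\cG_i$, the variable $W_{ij}$ with $j=J_i$ has the law of $e^{-\lambda s}M_\infty$ under $Q^z$.

For an integer $a\ge1$, let
\[
\Omega_a=\{Q^x(M_\infty\le a\mid\cG)>1/a\}.
\]
Outside $\bigcup_a\Omega_a$ we have $Q^x(M_\infty<\infty\mid\cG)=0$. We may therefore fix $a$ and argue on $\Omega_a\cap\{M_\infty<\infty\}$. Call the child $(i,j)$ \emph{good} if
\[
Q^z(e^{-\lambda s}M_\infty\le a)\ge1/a\qquad\text{at }(s,z)=(\zeta_i,z_{ij}),
\]
and \emph{bad} otherwise. This property is $\cG_i^-$-measurable.

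\emph{Step 1: the good children off the spine have finite total weight.} For such a child, \eqref{leb} gives
\[
Q^x[W_{ij}\wedge a\mid\cG]\ \ge\ P^z\big[e^{-\lambda s}M_\infty;\ e^{-\lambda s}M_\infty\le a\big]
=w_{ij}\,Q^z(e^{-\lambda s}M_\infty\le a)\ \ge\ w_{ij}/a .
\]
On $\Omega_a$, the series in \eqref{parts} converges with positive conditional probability given $\cG$. Its terms are conditionally independent and nonnegative. By the three series theorem, the sum of the truncated means $Q^x[W_{ij}\wedge a\mid\cG]$ is finite. This proves the claim.

\emph{Step 2: the chosen child is good for all large $i$.} By \eqref{parts} and martingale convergence,
\[
Q^x(W_{iJ_i}\le a\mid\cG_i)\ \ge\ Q^x(M_\infty\le a\mid\cG_i)\ \longrightarrow\ Q^x(M_\infty\le a\mid\cG)>1/a .
\]
The left side is the probability that appears in the definition of goodness for $(i,J_i)$.

\emph{Step 3: the bad children have finite total weight.} By (ii),
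\[
Q^x\big((i,J_i)\text{ is bad}\,\big|\,\cG_i^-\big)=\frac{\sum_{j:\,(i,j)\text{ bad}}w_{ij}}{\sum_jw_{ij}} .
\]
By Step 2 and the conditional Borel--Cantelli lemma, these ratios are summable over $i$. The denominators are finite and at most $M_{\zeta_i}$. Since $M_{\zeta_i}\to M_\infty<\infty$, they are bounded. So the numerators are summable.

Steps 1 and 3 together give $S<\infty$.
\end{proof}

\begin{remark}
The proof uses only rules (ii) and (iii), the recursive definition of $Q^x$, and \eqref{leb}. It therefore applies, with $\zeta_i=i$, to the discrete time setting of \cite{BK}: a Galton--Watson process with a general type space and a positive mean-harmonic function $h$. If $W$ is the limit of the sum of $h$ over generation $n$, and $\xi_n$ is the spine particle of that generation, then
\[
P^x[W]=h(x)\,Q^x\Big(\liminf_nh(\xi_n)<\infty,\ \sum_n\ \sum_{v\text{ sibling of }\xi_n}h(v)<\infty\Big).
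\]
Taking the generation as the type recovers the criterion for mean convergence in \cite{I}.
\end{remark}

\section{Proof of the main results}

Put $v(x)=P^x[M_\infty]/\phi(x)$. By \eqref{leb}, $v(x)$ is the $Q^x$-probability of either event in \eqref{events}. The right-hand event is invariant under the shifts $\theta_t$, so
\begin{equation}\label{harm}
v=P^\phi_tv,\qquad t\ge0 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The sum $S$ is finite if and only if $\sum_i1\wedge(e^{-\lambda\zeta_i}\Delta_i)$ is finite. By Lemma \ref{spine}(2), this happens a.s.\ exactly when $\int_0^\infty c(t,\tY_t)\,dt<\infty$. Now apply Theorem \ref{sharp} and \eqref{leb}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{harris}]
Let $0=\Gamma_0<\Gamma_1<\cdots$, where $(\Gamma_n)_{n\ge1}$ is the independent Poisson process. The chain $(\tY_{\Gamma_n})$ has kernel $R$. It visits $\{\phi\le b\}$ infinitely often when $b$ is large, so $\liminf_te^{-\lambda t}\phi(\tY_t)=0$ a.s. Hence $v(x)=Q^x(S<\infty)$. By \eqref{harm}, $v=Rv$, so $v$ is constant.

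Let $\tau=\tau_1<\tau_2<\cdots$ be the times $\Gamma_n$, $n\ge1$, at which $\tY\in C$. They are all finite. Put
\[
Z=\sum_{l\ge1}\Big(1\wedge\sum_{\tau_l<\zeta_i\le\tau_{l+1}}e^{-\lambda\zeta_i}\Delta_i\Big),\qquad Z^+=(1\wedge B)+Z .
\]
The $l$-th term of $Z$ is $1\wedge(e^{-\lambda\tau_l}B\circ\theta_{\tau_l})$. The Markov property and the unit intensity of $(\Gamma_n)$ therefore give $Q^x[Z]=I(x)$. Also, $Z<\infty$ implies $S<\infty$. So if $I(x)<\infty$ for one $x$, then $v\equiv1$.

Conversely, suppose that the constant $v$ is positive. We show that $I$ is bounded, by an iteration of Khas'minskii type. With $k$ and $\varrho$ as in \eqref{small}, choose $a$ such that
\[
\eps:=\int Q^y(S\le a)\,\varrho(dy)>0 .
\]
At most $k$ terms of $Z^+$ belong to intervals that start before $\Gamma_k$. Since $\lambda>0$, the other terms add up to at most $S\circ\theta_{\Gamma_k}$. Thus \eqref{small} yields
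\[
Q^y(Z^+\le k+a)\ge\eps\qquad\text{for all }y\in C .
\]
Fix $r\ge0$. On $\{Z>r\}$, let $l$ be the first index at which the partial sum of $Z$ exceeds $r$. That partial sum is at most $r+1$. The rest of the series is at most $Z^+\circ\theta_{\tau_{l+1}}$, and $\tY_{\tau_{l+1}}\in C$. The strong Markov property of the sampled process gives
\[
Q^x(Z>r+1+k+a)\le(1-\eps)\,Q^x(Z>r).
\]
Hence $I(x)\le(1+k+a)/\eps$ for every $x$. This proves the dichotomy.

Suppose that $\pi$ is finite. Then $\pi P^\phi_t$ is invariant for $R$, and so equals $\pi$. Consequently
\[
\int I\,d\pi=\int_C\pi(dy)\,Q^y\int_0^\infty(1\wedge e^{-\lambda t}B)\,dt
=\frac1\lambda\int_CQ^y\big[\log^+B+(1\wedge B)\big]\,\pi(dy).
\]
Since $I$ is either bounded or identically infinite, (1) follows. If $C=\{o\}$, split the time integral at $t=\lambda^{-1}\log^+B$. This gives
\[
0\le I(o)-Q^o[U(\lambda^{-1}\log^+B)]\le\lambda^{-1},
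\]
in the sense that both terms are infinite or their difference satisfies these bounds. This proves (2).
\end{proof}

For the rest of this section we work under the hypotheses of Theorem \ref{classical}, and write $Q^\pi=\int Q^x\,\pi(dx)$. The kernel of the chain $(\eta_i)$ is
\[
Kf(y)=\int\widehat F(y;d\nu,dz)\,Q^z[f(\eta_1);\ \zeta_1<\infty].
\]
We need three lemmas.

\begin{lemma}\label{chain}
Under $Q^\pi$, $\zeta_i/i\to1/\pi(q)$ a.s., and the law of each $\eta_i$ is absolutely continuous with respect to $\hp$. The measure $\hp$ is invariant for $K$, and every bounded $f$ with $Kf=f$ $\hp$-a.e.\ is constant $\hp$-a.e.
\end{lemma}

\begin{proof}
Let $0\le f\le1$. By Lemma \ref{spine}(2), $Q^\pi\sum_{\zeta_i\le t}f(\eta_i)=t\pi(qf)$. This gives the absolute continuity. The same lemma and the ergodic theorem give $t^{-1}\sum_{\zeta_i\le t}f(\eta_i)\to\pi(qf)$ a.s. Hence $\zeta_i/i\to1/\pi(q)$ and
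\begin{equation}\label{lln}
\frac1n\sum_{i\le n}f(\eta_i)\to\hp(f),\qquad Q^\pi\text{-a.s.}
\end{equation}
The martingale $\sum_{i\le n}(f(\eta_{i+1})-Kf(\eta_i))$ has bounded increments, so it is $o(n)$. By \eqref{lln}, $\hp(Kf)=\hp(f)$.

If $f$ is bounded and $Kf=f$ $\hp$-a.e., then $f(\eta_i)$ is a bounded martingale and converges. Applying \eqref{lln} to $f$ and $f^2$ gives $\hp(f^2)=\hp(f)^2$.
\end{proof}

In particular, whatever holds a.s.\ for the sequence $(\eta_i,\nu_i)$ when $\eta_1$ has law $\hp$ also holds $Q^\pi$-a.s. The next lemma is a standard second moment argument; related ones appear in \cite{LRS,O}.

\begin{lemma}\label{second}
Let $(Z_j)$ be a stationary Markov chain with marginal law $\mu$, whose kernel has norm $\rho<1$ on $L^2_0(\mu)$. If $0\le f_j\le b$ and $\sum_j\mu(f_j)=\infty$, then $\sum_jf_j(Z_j)=\infty$ a.s.
\end{lemma}

\begin{proof}
The variance of $\sum_{j\le n}f_j(Z_j)$ is at most
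\[
\sum_{j,l\le n}\rho^{|j-l|}\|f_j\|_2\|f_l\|_2\le\frac{2b}{1-\rho}\sum_{j\le n}\mu(f_j).
\]
By Chebyshev's inequality the partial sums tend to infinity in probability. They are increasing, so they do so a.s.
\end{proof}

For a Borel set $V$, put $\Phi(V)=\int_VK(y,V^c)\,\hp(dy)$. By invariance, $\Phi(V)=\Phi(V^c)$. We use Cheeger's inequality in the following form: \eqref{gap} holds for some $\gamma>0$ if and only if
\begin{equation}\label{cheeger}
\inf\{\Phi(V)/\hp(V):\ 0<\hp(V)\le1/2\}>0 .
\end{equation}
This is the theorem of Lawler and Sokal \cite[Theorem 2.1]{LaS} for the reversible kernel $(K+K^*)/2$, which has the same quadratic form and the same $\Phi$ as $K$.

\begin{lemma}\label{sets}
If \eqref{gap} fails, there are sets $V_n$, $n\ge1$, with $0<\hp(V_n)\le2^{-n}$ and $\Phi(V_n)\le4^{-n}\hp(V_n)$.
\end{lemma}

\begin{proof}
By \eqref{cheeger}, there are sets $G_n$ with $0<\hp(G_n)\le1/2$ and $\Phi(G_n)/\hp(G_n)\to0$. Passing to a subsequence, we may assume that $\hp(G_n)\to b$ and that $1_{G_n}\to g$ weakly in $L^2(\hp)$. If $b=0$, a further subsequence has the required properties.

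Suppose that $b>0$. We intersect the sets, a device familiar from the study of asymptotically invariant sequences \cite{JS}. Jensen's inequality gives $\|1_{G_n}-K1_{G_n}\|_2^2\le2\Phi(G_n)\to0$. So $Kg=g$, and $g=b$ by Lemma \ref{chain}. Hence $\hp(V\cap G_n)\to b\,\hp(V)$ for every $V$.

Given $k$ and $\delta>0$, we can therefore choose $n_1<\dots<n_k$ successively so that each $\Phi(G_{n_l})<\delta$ and $V=\bigcap_lG_{n_l}$ has measure between $b^k/2$ and $2b^k$. A step that leaves $V$ must leave one of the $G_{n_l}$, so $\Phi(V)\le k\delta$. Take $k$ large and then $\delta$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{classical}]
The last sentence of the theorem follows from \eqref{harm}. Let $D$ have the law of $D_1$ when $\eta_1$ has law $\hp$, so that $\cL=\pi(q)\,\mathbb E[\log^+D]$. By stationarity, $e^{-\lambda n}\phi(\tY_n)\to0$ in $Q^\pi$-probability. So the $\liminf$ in \eqref{events} vanishes $Q^\pi$-a.s.

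(1) By Lemma \ref{spine}(2),
\[
Q^\pi\sum_i1\wedge(e^{-\lambda\zeta_i}D_i)=\pi(q)\int_0^\infty\mathbb E[1\wedge e^{-\lambda t}D]\,dt\le\frac{\pi(q)+\cL}{\lambda}.
\]
If $\cL<\infty$, it follows that
\begin{equation}\label{Dsum}
S\le\sum_ie^{-\lambda\zeta_i}D_i<\infty,\qquad Q^\pi\text{-a.s.}
\end{equation}
Theorem \ref{sharp} gives $v=1$ $\pi$-a.e.

(2) Since $M_{\zeta_i}\ge e^{-\lambda\zeta_i}D_i$, it suffices by \eqref{leb} to show that the latter sequence is unbounded, $Q^\pi$-a.s.

First assume \eqref{gap}. Fix $a>\lambda/\pi(q)$ and put $f_i(y)=\widehat F(y;\la\phi,\nu\ra>e^{ai})$. These functions decrease in $i$. Since $\cL=\infty$, we have $\sum_j\hp(f_{3j})=\infty$.

Start the chain $(\eta_i)$ from $\hp$. Let $n_1<n_2<\cdots$ be the times of the successes in an independent sequence of fair coin tosses. The chain $(\eta_{n_j})$ is stationary, with kernel
\[
\sum_{l\ge1}2^{-l}K^l=K(2-K)^{-1}.
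\]
For $f\in L^2_0(\hp)$, \eqref{gap} gives $\hp(f(2-K)f)\ge(1+\gamma)\|f\|_2^2$. So this kernel has norm at most $1/(1+\gamma)$ on $L^2_0(\hp)$. By Lemma \ref{second}, $\sum_jf_{3j}(\eta_{n_j})=\infty$ a.s. Since $n_j\le3j$ for all large $j$, we get $\sum_if_i(\eta_i)=\infty$ a.s.

By the conditional Borel--Cantelli lemma, $D_i>e^{ai}$ infinitely often. This also holds $Q^\pi$-a.s. Since $\lambda\zeta_i/i\to\lambda/\pi(q)<a$, the claim follows.

Now assume instead that $q$ is bounded and that $P^\phi_r$ has norm less than one on $L^2_0(\pi)$. Put $g_t(y)=q(y)\widehat F(y;\la\phi,\nu\ra>e^{2\lambda t})$. These functions are uniformly bounded and decrease in $t$, and $\int_0^\infty\pi(g_t)\,dt=\cL/(2\lambda)=\infty$. For each $s\in[0,r)$, Lemma \ref{second} gives $\sum_jg_{s+jr}(\tY_{s+jr})=\infty$ a.s. By Fubini's theorem, $\int_0^\infty g_t(\tY_t)\,dt=\infty$ a.s. Lemma \ref{spine}(2) then gives $D_i>e^{2\lambda\zeta_i}$ infinitely often, and the claim follows again.

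(3) Take the sets $V_n$ of Lemma \ref{sets}, and put $t_n=2^n/\hp(V_n)$. For the stationary chain,
\[
\mathbb P(\eta_i\in V_n\text{ for some }i\le t_n)\le\hp(V_n)+t_n\Phi(V_n)\le2^{1-n}.
\]
Hence, $Q^\pi$-a.s., there is a finite $n_0$ such that
\begin{equation}\label{late}
n\ge n_0\ \text{ and }\ \eta_i\in V_n\quad\Longrightarrow\quad i>t_n .
\end{equation}

Fix $0<\eps<\lambda/\pi(q)$, and set
\[
\alpha_n(y)=2^{-n-1}1_{V_n}(y),\qquad k_n(\nu)=\big\lceil e^{\eps t_n}/\la\phi,\nu\ra\big\rceil .
\]
To define $F'(y,\cdot)$, first draw $\nu$ from $F(y,\cdot)$. If $\la\phi,\nu\ra$ is $0$ or $\infty$, keep $\nu$. Otherwise:
\begin{itemize}
\item with probability $\alpha_n(y)/k_n(\nu)$, $n\ge1$, replace $\nu$ by $k_n(\nu)\nu$;
\item with probability $1-\sum_n\alpha_n(y)$, keep $\nu$;
\item with the remaining probability, which is at most $1/2$, replace $\nu$ by $0$.
\end{itemize}
Given $\nu$, the new family has mean $\nu$. So $T_t$, $q$ and the joint law of $\tY$ and $(\zeta_i,\eta_i)$ are unchanged.

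The spine for $F'$ can be obtained from the spine for $F$ as follows. At the $i$-th fission, with conditional probability $\alpha_n(\eta_i)$, the family $\nu_i$ is replicated $k_n(\nu_i)$ times. Otherwise it is left as it is. When it is replicated, its new mass satisfies
\[
e^{\eps t_n}\le D_i'\le D_i+e^{\eps t_n}.
\]
By the lower bound, the value of $\cL$ for $F'$ is at least
\[
\pi(q)\sum_n\hp(\alpha_n)\,\eps t_n=\pi(q)\sum_n\frac{\eps}{2}=\infty .
\]
By the upper bound and \eqref{late}, for every $i$,
\[
D_i'\le D_i+e^{\eps i}+\sum_{n<n_0}e^{\eps t_n}.
\]
Together with \eqref{Dsum} and Lemma \ref{chain}, this gives $\sum_ie^{-\lambda\zeta_i}D'_i<\infty$, $Q^\pi$-a.s. Theorem \ref{sharp}, applied to $F'$, completes the proof.
\end{proof}

\section{Examples}

The first example shows how the moment condition depends on the recurrence of the spine.

\begin{example}\label{walk}
Let $Y$ be the continuous time simple random walk on $\mathbb Z^d$, and let $\beta=1$. Branching is local. It is binary away from the origin, and at the origin it follows a law $(p_k)_{k\ge0}$ of mean $2$. Then $\phi=1$, $\lambda=1$, $q=2$, and the spine moves as $Y$. We claim that $M_\infty$ is non-degenerate
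\begin{itemize}
\item for $d=1$, if and only if $\sum_{k\ge2}kp_k\sqrt{\log k}<\infty$;
\item for $d=2$, if and only if $\sum_{k\ge3}kp_k\log\log k<\infty$;
\item for $d\ge3$, always.
\end{itemize}
The case $d\ge3$ follows from Theorem \ref{main} and transience, because $c(t,y)\le2e^{-t}+2\cdot1_{\{y=0\}}$.

For $d\le2$, apply Theorem \ref{harris}(2) with $o=0$. For large $b$, $U(\log^+b)$ is comparable to $u(b)$, where $u(b)=\sqrt{\log(1+b)}$ if $d=1$ and $u(b)=\log(1+\log(1+b))$ if $d=2$. The function $u$ is increasing, concave and subadditive. Fissions away from the origin contribute at most $2$ to the mean of $B$. The expected time spent at the origin before $\tau$ is $1$. Hence
\[
Q^0[u(B)]\le u(2)+\sum_{k\ge1}kp_k\,u(k-1).
\]
In the other direction, the first fission occurs at the origin before time $1\wedge\tau$ with positive probability. On that event $B\ge(\widehat L-1)/e$, where $\widehat L$ has law $(kp_k/2)$ and is independent of the event. The claim follows.

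In particular, for $d\le2$ the martingale can be uniformly integrable while $Q^0[\log^+B]=\infty$.
\end{example}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(1) The operator $T_t$ has a bounded, strictly positive, symmetric kernel, and $m$ is finite. So $T_t$ is compact and self-adjoint, with nonnegative spectrum and simple top eigenvalue $e^{\lambda t}$. The isometry $f\mapsto\phi f$ from $L^2(\pi)$ onto $L^2(m)$ carries $P^\phi_t$ to $e^{-\lambda t}T_t$. Hence $P^\phi_t$ has norm less than one on $L^2_0(\pi)$, and in particular $\pi$ is ergodic. The function $q=A\beta$ is bounded, and $\pi(q)>0$ because $\lambda>0$. Parts (1) and (2) of Theorem \ref{classical} now apply, for every $x$.

(2) Let $E=\{0,1,2,\dots\}$ and $m(n)=(n+1)^{-2}$. Put $a_k=1/(2k^2)$ if $k\in\{1!,2!,3!,\dots\}$, and $a_k=0$ otherwise. The process $Y$ evolves as follows.
\begin{itemize}
\item From $n\ge1$, it jumps to $n-1$ at rate $1$ and is killed at rate $n$.
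\item From $0$, it jumps to $k$ at rate $a_k$ and is killed at rate $1-\sum_ka_k(1-1/k!)>0$.
\end{itemize}
Its generator is the sum of multiplication by a nonpositive function and a bounded operator on $L^2(m)$. So its semigroup is strongly continuous. The densities are strictly positive by irreducibility.

To be at $y\ge1$ at time $t$, the process must either survive in $[y,\infty)$ throughout $[0,t]$, or jump from $0$ into $[y,\infty)$ before time $t$. The probability of this is at most
\[
e^{-yt}+t\sum_{k\ge y}a_k\le e^{-yt}+ty^{-2},
\]
whatever the starting point. So $p(t,\cdot,\cdot)$ is bounded.

The generator maps $\phi(n)=1/n!$ to $-\phi$. Take binary branching at rate $\beta=2$. Then $\lambda=1$ and $q=4$. Being positive and in $L^2(m)$, $\phi$ is the principal eigenfunction. Also $\cL<\infty$, since $\phi\le1$.

The spine jumps from $n$ to $n-1$ at rate $n$, and from $0$ to $k$ at rate $a_k/k!$. It is irreducible and positive recurrent, with
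\[
\pi(n)=\pi(0)\,\frac{r_n}{n}\quad(n\ge1),\qquad\text{where } r_n=\sum_{k\ge n}\frac{a_k}{k!}.
\]
Here $\hp=\pi$, and $K$ is the transition kernel of the spine over an exponential time of mean $1/4$. The stationary spine enters $V_j=\{n>j!\}$ at rate $\pi(0)r_{(j+1)!}$. Therefore
\[
\Phi(V_j)\le\tfrac14\,\pi(0)\,r_{(j+1)!},\qquad
\pi(V_j)\ge\pi(0)\,r_{(j+1)!}\sum_{j!<n\le(j+1)!}\frac1n .
\]
The last sum tends to infinity with $j$. So \eqref{cheeger} fails, and hence so does \eqref{gap}.

Theorem \ref{classical}(3) now gives local offspring laws $(p'_k)$ of mean $2$ for which $\cL=\infty$ and $M$ is uniformly integrable under every $P^x$. By their construction, $p_1'=0$ and $p_0'\le1/2$.

It remains to remove $p_0'$. Regard the childless fissions as additional killing of $Y$, at rate $2p'_0\le1$. Replace $\beta$ by $2(1-p_0')$, and $p_k'$ by $p_k'/(1-p_0')$ for $k\ge2$. This changes neither the branching process nor $\cL$. It multiplies $p(t,x,y)$ by a factor in $[e^{-t},1]$, and the new mean offspring number is at most $4$. The new parameters therefore satisfy (H1).
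\end{proof}

\end{document}
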